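\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\title{A short proof that $\{$square,unichord$\}$-free graphs of maximum
degree~3 other than $K_4$ are Type~1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{unichord-free} when no cycle in it has exactly one chord, and
\emph{square-free} when it has no induced cycle of length four. Machado, de
Figueiredo and Trotignon proved that four colours suffice to total-colour any
connected graph of maximum degree at most~3 with these two properties, apart
from $K_4$. Their proof rests on the structure theorem of Trotignon and
Vu\v{s}kovi\'c. We give a short proof that does without that theorem: the only
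results quoted are the classical theorems of Menger and K\H{o}nig. The proof
also covers graphs with squares, provided that each square has a vertex of
degree~2.
\end{abstract}

\section{Introduction}
\label{s:introduction}

All graphs are finite and simple. For a set $X$ of vertices of a graph $G$, we
write $G[X]$ for the subgraph that $X$ induces and $G-X$ for the graph left
when $X$ is deleted. A \emph{chord} of a cycle is an edge that joins two of its
vertices without belonging to it. A cycle of length four with no chord is a
\emph{square}. A graph is \emph{unichord-free} if none of its cycles has
exactly one chord, and \emph{$\{$square,unichord$\}$-free} if it also has no
square.

A \emph{$k$-total-colouring} gives each vertex and each edge a colour from
$\{1,\dots,k\}$ so that the ends of each edge have different colours, and so
that each vertex and the edges at it have pairwise different colours. A graph
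of maximum degree $\Delta$ needs at least $\Delta+1$ colours, and it is
\emph{Type~1} if that many suffice. For $\Delta=3$, five colours are always
enough~\cite{Rosenfeld,Vijayaditya}, but deciding whether four are enough is
NP-complete, even for bipartite graphs~\cite{MS}.

Trotignon and Vu\v{s}kovi\'c~\cite{TV} proved a structure theorem for
unichord-free graphs, which was then applied to
edge-colouring~\cite{Edge} and to total-colouring~\cite{Total}. For
$\{$square,unichord$\}$-free graphs of maximum degree~3, the two problems
behave in opposite ways. Edge-colouring is NP-complete~\cite{Edge}, whereas
Machado, de Figueiredo and Trotignon~\cite{MFT} showed that $K_4$ is the only
connected graph in this class that is not Type~1.

The proof in~\cite{MFT} is the only earlier one known to us. It starts from the
theorem of~\cite{TV}, whose square-free case alone is proved through thirteen
claims. It then restates that theorem, derives an extremal decomposition along
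cutsets of two vertices, and uses six explicit colourings of subgraphs of the
Petersen and Heawood graphs. A further recolouring argument is needed when the
induction would create a square.

The purpose of the present note is to prove the same result from scratch, and
more simply. There are three changes. First, we cut along pairs of edges, and
we determine the graphs that cannot be cut by means of one lemma on adding a
path, whose proof inspects eight cycles. This takes the place of the structure
theorem. Second, we enlarge the class by allowing squares that have a vertex of
degree~2. The induction then stays inside the class, and no recolouring is
needed. Third, one colouring of the Petersen graph and one of the Heawood graph
serve for all the sporadic graphs that occur.

Several ingredients come from earlier work. Theorem~\ref{t:structure} is in
essence a special case of the theorem of~\cite{TV}; what we contribute is its
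short proof. Studying how the rest of the graph attaches to pieces of the
Petersen and Heawood graphs is also the method of~\cite{TV}, where the basic
observations on triangles, crossing chords and vertices with three neighbours
on a path can be found. Growing a subdivision of $K_4$ path by path goes back
to Barnette and Gr\"unbaum~\cite{BG}. Cuts of two edges were used
in~\cite{LMT} to edge-colour chordless graphs of maximum degree~3.
From~\cite{MFT,Chordless} we take the colouring of sparse graphs, the colour
pattern to be avoided on a path that will be subdivided, and the idea of gluing
along an extremal cut after giving the same colour to two vertices on one side.

Section~\ref{s:structure} describes the graphs that cannot be cut.
Section~\ref{s:colouring} colours them and deduces the theorem.

\section{Decomposing unichord-free graphs of maximum degree~3}
\label{s:structure}

Let $\C$ be the class of unichord-free graphs of maximum degree at most~3 in
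which every cycle of length four has a vertex of degree~2. This class is closed
under taking induced subgraphs.

Let $G\in\C$ be 2-connected and not a cycle. Its vertices of degree~3 are its
\emph{branch vertices}. Its edges are partitioned into \emph{branches}, which
are paths between two branch vertices with all interior vertices of degree~2. A
branch is \emph{short} if it is a single edge, and \emph{long} otherwise. Only
a short branch can be a chord of a cycle. We call $G$ \emph{sparse} if all its
branches are long. The \emph{reduced graph} of $G$ is obtained by replacing
each long branch with a path of length~2.

A \emph{proper cut} of $G$ is a partition $(X,Y)$ of $V(G)$ such that exactly
two edges join $X$ to $Y$ and each of $X,Y$ contains a branch vertex. A graph
is \emph{prime} if it is in $\C$, is 2-connected, is not a cycle, and has no
proper cut.

\subsection{Frames}

For $k=3,4$, let $M_k$ consist of a cycle $a_1\dots a_kb_1\dots b_ka_1$, the
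\emph{rim}, and of vertices $m_1,\dots,m_k$, where $m_i$ is adjacent to $a_i$
and $b_i$. The \emph{Petersen graph} $P$ is $M_3$ with a new vertex $p$
adjacent to $m_1,m_2,m_3$. The \emph{Heawood graph} $H$ is $M_4$ with two new
vertices $p,q$ and the edges $pm_1$, $pm_3$, $qm_2$, $qm_4$, $pq$.

A \emph{frame} is a graph whose reduced graph is one of the five graphs of
Table~\ref{tab:frames}; we speak of an $L_2$-frame, an $M_3$-frame, and so on.
We write $[uv]$ for the branch with ends $u,v$. More generally,
$[v_1\dots v_r]$ is the path formed by the branches
$[v_1v_2],\dots,[v_{r-1}v_r]$, and $\cyc{v_1\dots v_r}$ is the cycle formed by
this path and $[v_rv_1]$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Graph & Short branches: the edges of & Long branches\\
\hline\hline
$L_2=M_3-m_3$ & $a_1a_2$ and $b_1b_2$ & $[a_ib_j]$ for $i,j\in\{1,2\}$\\
$M_3=P-p$ & the rim & $[a_ib_i]$ for $1\le i\le 3$\\
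$L_3=M_4-m_4$ & $a_1a_2a_3$ and $b_1b_2b_3$ &
   $[a_ib_j]$ for $i,j\in\{1,3\}$, and $[a_2b_2]$\\
$M_4=H-\{p,q\}$ & the rim & $[a_ib_i]$ for $1\le i\le 4$\\
$H^*=H-q$ & the rim, $a_1m_1b_1$ and $a_3m_3b_3$ &
   $[a_2b_2]$, $[a_4b_4]$, $[m_1m_3]$\\
\hline
\end{tabular}
\caption{The five reduced frames.}
\label{tab:frames}
\end{table}

The following symmetries allow us to rename the branch vertices of a frame.
\begin{itemize}
\item In $L_k$, we may reverse either of the paths $a_1\dots a_k$ and
  $b_1\dots b_k$, or exchange them. The four branches $[a_ib_j]$ with
  $i,j\in\{1,k\}$ are called \emph{outer}.
\item In $M_k$, we may rotate the rim. This permutes the long branches
  cyclically.
\item In $H^*$, the short branches form a complete graph on $a_1,a_3,b_1,b_3$
  with each edge subdivided once, and the long branches join the midpoints of
  opposite edges. So the three long branches are equivalent.
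\end{itemize}
We also record one fact about $H^*$.
\begin{itemize}
\item[$(*)$] If $F$ is an $H^*$-frame, then $F-a_1$ is an $M_3$-frame with rim
  $a_3a_4b_1b_2b_3m_3a_3$. Its long branches are the paths $[a_3a_2b_2]$,
  $[a_4b_4b_3]$, $[b_1m_1m_3]$ of $F$, and each of them contains one long
  branch of $F$.
\end{itemize}

To \emph{add an ear} to a frame is to choose interior vertices $x,y$ of two
different long branches, and to join them by a new path of length at least~2.

\begin{lemma}
\label{l:ear}
If a unichord-free graph $F'$ is obtained by adding an ear to a frame $F$, then
$F'$ is a frame.
\end{lemma}

\begin{proof}
Let $x,y$ be the ends of the ear. The chords of a cycle $\cyc{v_1\dots v_r}$ of
$F'$ are the short branches that join two of $v_1,\dots,v_r$ and are not used
by the cycle.

\medskip\noindent\textbf{Case 1:} $F$ is an $L_2$-frame. If the branches
containing $x$ and $y$ share an end, say $x\in[a_1b_1]$ and $y\in[a_2b_1]$,
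then $a_1a_2$ is the only chord of $\cyc{a_1xya_2b_2}$. So we may assume that
$x\in[a_2b_1]$ and $y\in[a_1b_2]$. Consider three cycles:
\[
\begin{array}{ll}
\cyc{a_1b_1b_2a_2xy}, & \text{whose possible chords are } a_1a_2,\ xb_1,\ yb_2;\\
\cyc{a_1a_2b_2b_1xy}, & \text{whose possible chords are } xa_2,\ yb_2;\\
\cyc{a_1a_2xyb_2b_1}, & \text{whose possible chords are } xb_1,\ ya_1.
\end{array}
\]
By the first, $xb_1$ or $yb_2$ is an edge. Exchanging the indices $1,2$ and the
names $x,y$ if necessary, we assume that $yb_2$ is. By the second, $xa_2$ is an
edge too. By the third, both or neither of $xb_1$, $ya_1$ are edges. So $F'$ is
an $M_3$-frame or an $L_3$-frame, with $a_3=x$ and $b_3=y$.

\medskip\noindent\textbf{Case 2:} $F$ is an $M_3$-frame. By symmetry,
$x\in[a_1b_1]$ and $y\in[a_2b_2]$. Then $a_1a_2$ is the only chord of
$\cyc{a_1xya_2a_3b_3}$, so this case cannot occur. By~$(*)$, it follows that
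$F$ cannot be an $H^*$-frame either.

\medskip\noindent\textbf{Case 3:} $F$ is an $L_3$-frame. The cycle of Case~2
again rules out $x\in[a_1b_1]$, $y\in[a_2b_2]$. So, by symmetry, $x$ and $y$
both lie on outer branches. If these share an end, say $x\in[a_1b_1]$ and
$y\in[a_3b_1]$, then $a_1a_2$ is the only chord of $\cyc{a_1xya_3a_2b_2b_3}$.
So we may assume that $x\in[a_3b_1]$ and $y\in[a_1b_3]$. The possible chords of
$\cyc{a_1b_1b_2a_2a_3xy}$ are $a_1a_2$ and $xb_1$, hence $xb_1$ is an edge. By
symmetry, so are $xa_3$, $ya_1$ and $yb_3$. Thus the two branches of $F$ joined
by the ear have length~2, and $F'$ is an $M_4$-frame, with $a_4=x$ and $b_4=y$.

\medskip\noindent\textbf{Case 4:} $F$ is an $M_4$-frame. If $x\in[a_1b_1]$ and
$y\in[a_2b_2]$, then $a_1a_2$ is the only chord of $\cyc{a_1xya_2a_3b_3b_4}$.
So, by symmetry, $x\in[a_1b_1]$ and $y\in[a_3b_3]$. Deleting the interior of
$[a_4b_4]$ puts us in Case~3, so these two branches have length~2. Hence $F'$
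is an $H^*$-frame, with $m_1=x$ and $m_3=y$.
\end{proof}

\subsection{Prime graphs}

\begin{theorem}
\label{t:structure}
A prime graph is sparse, or is a frame, or is one of $P$ and $H$.
\end{theorem}

\begin{proof}
Let $G$ be prime and not sparse. Lengthening the long branches affects neither
the hypothesis nor the conclusion, so we may assume that $G$ has no cycle of
length four. Then $G$ has no triangle either. Indeed, given a triangle $xyz$,
2-connectivity provides a path between two of its vertices whose interior is
non-empty and avoids the triangle. Take a shortest such path, say from $x$ to
$y$. It has length at least~3, so by minimality $z$ has no neighbour in its
interior, and together with $z$ it forms a cycle whose only chord is $xy$.

\medskip\noindent\textbf{Step 1:} finding a frame. Let $uv$ be a short branch.
As $G$ has no proper cut, no single edge separates $u$ from $v$ in $G-uv$. By
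Menger's theorem, $G-uv$ has two edge-disjoint paths from $u$ to $v$. Since
degrees are at most~3, they form a cycle, of which $uv$ is a chord.

Let $C$ be a shortest cycle of $G$ that has a chord. It has $k\geq2$ chords,
and no two of them share an end. Any two of them cross, since otherwise one
would cut off a shorter cycle with the other as a chord. So their ends, in the
order in which they appear on $C$, are $z_1,\dots,z_{2k}$, and the chords are
$z_iz_{k+i}$ for $1\le i\le k$. Replace the arcs of $C$ from $z_1$ to $z_2$ and
from $z_{k+1}$ to $z_{k+2}$ by the chords $z_1z_{k+1}$ and $z_2z_{k+2}$. The
two arcs are not both edges, as there is no cycle of length four. So the new
cycle is shorter than $C$, and therefore has no chord. Hence $k=2$, and neither
arc is an edge. By symmetry, nor are the other two arcs. Thus $V(C)$ induces an
$L_2$-frame.

Among the induced subgraphs of $G$ that are frames, choose $F$ with as many
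branch vertices as possible and, subject to this, with as few vertices as
possible. Every edge leaving $F$ starts in the interior of a long branch of
$F$. A vertex or subgraph of $G-V(F)$ \emph{sees} a branch of $F$ if it has a
neighbour in the interior of that branch.

\medskip\noindent\textbf{Step 2:} if a vertex $w\notin V(F)$ has three
neighbours in $F$, then $G$ is $P$ or $H$. These neighbours do not lie on an
induced path of $F$, for the edge from $w$ to the middle one would be the only
chord of a cycle. Now in an $L_2$-, $L_3$- or $M_4$-frame, any three long
branches lie, up to symmetry, on one of the following paths, and the interior
of each of these paths is induced:
\[
\begin{array}{ll}
L_2: & [a_1b_1a_2b_2];\\
L_3: & [a_1b_1a_3b_3],\quad [b_2a_2a_1b_1a_3],\quad [b_1a_1a_2b_2b_3a_3];\\
M_4: & [b_1a_1a_2b_2b_3a_3].
\end{array}
\]
So $F$ is an $M_3$- or $H^*$-frame. In the same way, the path $[b_1a_1a_2b_2]$
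of an $M_3$-frame shows, with~$(*)$, that $w$ sees all three long branches of
$F$.

Let $R$ be any of them. Deleting the interior of $R$ from $F$ leaves an $L_2$-
or $M_4$-frame, to which $w$ adds an ear. By Lemma~\ref{l:ear} the result is a
frame. It is induced in $G$ and has as many branch vertices as $F$, so by the
choice of $F$, the branch $R$ has just one interior vertex. Hence $F$ is $M_3$
or $H^*$, and $V(F)\cup\{w\}$ induces $P$ or $H$. This subgraph is cubic, so it
is the whole of $G$.

\medskip\noindent\textbf{Step 3:} otherwise, $G=F$. No vertex $w\notin V(F)$
has two neighbours on the same branch. Indeed, they would be at distance at
least~3 along it, and rerouting the branch through $w$ would contradict the
choice of $F$.

Suppose that $G\neq F$, so that some component of $G-V(F)$ sees a branch $R$.
If no component sees two branches, then the interior of $R$ and the components
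that see $R$ form one side of a proper cut of $G$, which is impossible. So
there is a path in $G-V(F)$ that sees two branches; let $Q$ be a shortest one.
Then $Q$ is induced. If it is a single vertex, it has exactly two neighbours in
$F$. If not, each end of $Q$ sees only one branch, and so has only one
neighbour in $F$, while the interior of $Q$ sees no branch. In both cases
$G[V(F)\cup V(Q)]$ is obtained by adding an ear to $F$. By Lemma~\ref{l:ear},
it is a frame with more branch vertices than $F$, a contradiction.
\end{proof}

\section{Total-colouring with four colours}
\label{s:colouring}

We now prove the theorem of~\cite{MFT}, in the following slightly stronger
form.

\begin{theorem}
\label{t:main}
All graphs in $\C$ have a 4-total-colouring. In particular, so do all connected
$\{$square,unichord$\}$-free graphs of maximum degree at most~3 other
than~$K_4$.
\end{theorem}

Two lemmas deal with the prime graphs. Given a 4-total-colouring $c$, call a
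vertex $x$ of degree~2 \emph{good} if its neighbours can be named $a,b$ so that
$c(ax)\neq c(b)$. Note that $x$ is good whenever its two neighbours have the
same colour.

\begin{lemma}
\label{l:subdivide}
Let $x$ be a good vertex, with neighbours $a,b$, in a 4-total-coloured graph
$G$. If $axb$ is replaced by any longer path, then the colouring of $G-x$
extends to a 4-total-colouring of the new graph.
\end{lemma}

\begin{proof}
Say $c(ax)=1$, $c(x)=2$, $c(xb)=3$ and $c(b)\neq1$. Subdivide $xb$ by a new
vertex $z$, and give $xz$, $z$, $zb$ the colours $4$, $1$, $3$. This is a
4-total-colouring. The vertex $z$ is good because $c(bz)\neq c(x)$, so the
operation can be repeated.
\end{proof}

\begin{lemma}
\label{l:prime}
Every prime graph $G$ has a 4-total-colouring. If $R$ is a given long branch of
$G$, the colouring can be chosen so that the ends of $R$ have the same colour.
\end{lemma}

\begin{proof}
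By Lemma~\ref{l:subdivide}, it is enough to find such a colouring of the
reduced graph $G'$ in which all vertices of degree~2 are good.

If $G$ is sparse, then $G'$ is bipartite, with the branch vertices on one side.
By K\H{o}nig's theorem, the edges of a bipartite graph of maximum degree~3 can
be properly coloured with three colours; use $2,3,4$. Give colour~1 to every
branch vertex, and give each other vertex the colour of $\{2,3,4\}$ missing
from its two edges. This colouring is as required.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l||l|l|}
\hline
\multicolumn{2}{|c||}{Petersen graph} & \multicolumn{2}{c|}{Heawood graph}\\
\hline\hline
$a_1a_2a_3b_1$ & 2 (4) 3 (2) 1 (4) 2 &
  $a_1a_2a_3a_4b_1$ & 1 (3) 2 (1) 4 (2) 3 (4) 1\\
$b_1b_2b_3a_1$ & 2 (1) 4 (2) 1 (3) 2 &
  $b_1b_2b_3b_4a_1$ & 1 (3) 2 (4) 3 (1) 4 (2) 1\\
$a_1m_1b_1$ & 2 (1) 4 (3) 2 & $a_1m_1b_1$ & 1 (4) 3 (2) 1\\
$a_2m_2b_2$ & 3 (1) 2 (3) 4 & $a_2m_2b_2$ & 2 (4) 3 (1) 2\\
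$a_3m_3b_3$ & 1 (3) 2 (4) 1 & $a_3m_3b_3$ & 4 (3) 1 (2) 3\\
$m_1pm_3$   & 4 (2) 3 (1) 2 & $a_4m_4b_4$ & 3 (1) 2 (3) 4\\
$m_2p$      & 2 (4) 3       & $m_1pm_3$   & 3 (1) 2 (4) 1\\
            &               & $m_2qm_4$   & 3 (2) 1 (4) 2\\
            &               & $pq$        & 2 (3) 1\\
\hline
\end{tabular}
\caption{Colourings of $P$ and $H$, read along paths. Edge colours are in
parentheses.}
\label{tab:colourings}
\end{table}

Otherwise, by Theorem~\ref{t:structure}, $G'$ is one of $P$, $M_3$, $L_2$,
which are subgraphs of $P$, or one of $H$, $H^*$, $M_4$, $L_3$, which are
subgraphs of $H$. Restrict the corresponding colouring of
Table~\ref{tab:colourings} to $G'$. The long branches that occur are the paths
$a_im_ib_i$, the paths $a_2a_3b_1$ and $b_2b_3a_1$ of $P$, and the paths
$a_3a_4b_1$, $b_3b_4a_1$ and $m_1pm_3$ of $H$. The table shows that the middle
vertex of each is good. Finally, by symmetry, we may assume that $R$ has ends
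$a_1,b_1$ if $G'$ is $M_3$ or $L_2$, and has ends $a_1,b_1$ or $a_2,b_2$ if
$G'$ is $H^*$, $M_4$ or $L_3$. In each case the two ends have the same colour.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}

\begin{proof}
In a $\{$square,unichord$\}$-free graph, a cycle of length four has two chords.
If the graph is connected and has maximum degree at most~3, it is then $K_4$.
So the second assertion follows from the first, which we prove by induction on
the number of vertices of $G\in\C$.

We may assume that $G$ is connected and has at least three vertices. If $G$ has
a cutvertex $v$, it is the union of two smaller induced subgraphs that meet
only in $v$. Colour both, and permute the colours in one of them so that they
agree on $v$ and the at most three edges at $v$ have different colours. If $G$
is a cycle, apply Lemma~\ref{l:subdivide} to the triangle coloured
1\,(4)\,2\,(1)\,3\,(2)\,1, whose vertex of colour~1 is good. If $G$ is prime,
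apply Lemma~\ref{l:prime}.

So $G$ is 2-connected and has a proper cut $(X,Y)$. Choose it with $|X|$
minimum, and let $aa'$, $bb'$ be its two edges, where $a,b\in X$. By
2-connectivity, $a\neq b$, $a'\neq b'$, and $G[X]$ and $G[Y]$ are connected.
Both $a$ and $b$ have degree~3, since one of degree~2 could be moved to $Y$.
Let $G_X$ be obtained from $G$ by contracting $Y$ to a vertex $y$, and $G_Y$ by
contracting $X$ to a vertex $x$.

Both graphs are in $\C$. Indeed, $y$ has degree~2 and the vertices of $X$ keep
their degrees, so every cycle of length four in $G_X$ has a vertex of degree~2.
Also, a cycle through $y$ becomes a cycle of $G$ with the same chords when $y$
is replaced by a shortest path from $a'$ to $b'$ in $G[Y]$. The same holds for
$G_Y$.

Moreover, $G_X$ is prime. It is connected and bridgeless, as a contraction of
$G$, and hence 2-connected, as its degrees are at most~3. If it had a proper
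cut, the side avoiding $y$ would be a proper subset of $X$ and a side of a
proper cut of $G$, contrary to the choice of $X$.

By Lemma~\ref{l:prime}, $G_X$ has a 4-total-colouring in which $a$ and $b$ have
the same colour. Name the colours so that this colour is~1 and the edges $ay$,
$by$ have colours $2$, $3$. By induction, $G_Y$ has a 4-total-colouring. Name
its colours so that $x$, $xa'$, $xb'$ have colours $1$, $2$, $3$; then neither
$a'$ nor $b'$ has colour~1. Keep these colourings on $G[X]$ and $G[Y]$, and
give $aa'$ colour~2 and $bb'$ colour~3. The result is a 4-total-colouring
of~$G$.
\end{proof}

Like the proof in~\cite{MFT}, this one yields a polynomial-time algorithm. The
cut $(X,Y)$ is found by trying all pairs of edges, and only $G_Y$ needs a
recursive call. To colour a prime graph, one either edge-colours a bipartite
graph or identifies the reduced graph among seven fixed graphs.

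\begin{thebibliography}{10}

\bibitem{BG}
D. W. Barnette, B. Gr\"unbaum. \emph{On Steinitz's theorem concerning convex
3-polytopes and on some properties of planar graphs}. In: The Many Facets of
Graph Theory, Lecture Notes in Math. \textbf{110}, Springer (1969) 27--40.

\bibitem{LMT}
B. L\'ev\^eque, F. Maffray, N. Trotignon. \emph{On graphs with no induced
subdivision of $K_4$}. J. Combin. Theory Ser. B \textbf{102} (2012) 924--947.

\bibitem{Total}
R. C. S. Machado, C. M. H. de Figueiredo. \emph{Total chromatic number of
unichord-free graphs}. Discrete Appl. Math. \textbf{159} (2011) 1851--1864.

\bibitem{MFT}
R. C. S. Machado, C. M. H. de Figueiredo, N. Trotignon. \emph{Complexity of
colouring problems restricted to unichord-free and
$\{$square,unichord$\}$-free graphs}. Discrete Appl. Math. \textbf{164} (2014)
191--199. arXiv:1309.2749.

\bibitem{Chordless}
R. C. S. Machado, C. M. H. de Figueiredo, N. Trotignon. \emph{Edge-colouring
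and total-colouring chordless graphs}. Discrete Math. \textbf{313} (2013)
1547--1552. arXiv:1309.1842.

\bibitem{Edge}
R. C. S. Machado, C. M. H. de Figueiredo, K. Vu\v{s}kovi\'c. \emph{Chromatic
index of graphs with no cycle with a unique chord}. Theoret. Comput. Sci.
\textbf{411} (2010) 1221--1234.

\bibitem{MS}
C. J. H. McDiarmid, A. S\'anchez-Arroyo. \emph{Total colouring regular
bipartite graphs is NP-hard}. Discrete Math. \textbf{124} (1994) 155--162.

\bibitem{Rosenfeld}
M. Rosenfeld. \emph{On the total coloring of certain graphs}. Israel J. Math.
\textbf{9} (1971) 396--402.

\bibitem{TV}
N. Trotignon, K. Vu\v{s}kovi\'c. \emph{A structure theorem for graphs with no
cycle with a unique chord and its consequences}. J. Graph Theory \textbf{63}
(2010) 31--67. arXiv:1309.0979.

\bibitem{Vijayaditya}
N. Vijayaditya. \emph{On total chromatic number of a graph}. J. London Math.
Soc. (2) \textbf{3} (1971) 405--408.

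\end{thebibliography}
\end{document}
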